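\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\minH}{H_\infty}
\newcommand{\Cond}{\mathsf{Cond}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Shrink}{\mathsf{Shrink}}
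\newcommand{\Elect}{\mathsf{Elect}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A Simple Condenser Against Online Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online non-oblivious symbol fixing (oNOSF) source consists of $\ell$ blocks of $n$ bits. The good blocks are uniform, and an adversary writes each of the others after seeing everything before it. Chattopadhyay, Gurumukhani, Ringach and Servedio [CCC'26] gave an explicit condenser with error $\eps$ for such sources when a $1/2+\gamma$ fraction of the blocks is good and $n\ge\poly(\log(\ell)/\eps)$.

We give a short proof of their theorem by a different construction. The first half of the source is a state, and a small committee of blocks from the second half takes turns shortening it. A good member lowers the entropy gap by almost as many bits as it deletes, and a bad member can barely raise it. The proof uses only a standard seeded extractor and the Chernoff bound. It also gives more: the block length and the entropy gap depend polynomially on $\log(1/\eps)$ instead of $1/\eps$.
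\end{abstract}

\section{Introduction}

Many sources of randomness cannot be turned into uniform bits by any deterministic procedure. Some of them can still be \emph{condensed} into a string that falls only a few bits short of full entropy. Such a string is enough to run an algorithm or protocol whose failure probability is small, since an event of probability $p$ under the uniform distribution has probability at most $2^{\Delta}p$ under a distribution that is $\Delta$ bits short.

The min-entropy of a random variable $\X$ is $\minH(\X)=\min_x\log(1/\Pr[\X=x])$. Its smooth min-entropy $\minH^\eps(\X)$ is the largest min-entropy of a distribution within statistical distance $\eps$ of $\X$. A function $\Cond$ with $m$ output bits is a \emph{condenser with entropy gap $\Delta$ and error $\eps$} for a family of sources if $\minH^\eps(\Cond(\X))\ge m-\Delta$ for every $\X$ in the family. We study the following family.

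\begin{definition}\label{def:onosf}
A random variable $\X=(\X_1,\dots,\X_\ell)$ over $(\zo^n)^\ell$ is a \emph{(uniform) $(g,\ell,n)$-oNOSF source} if there is a fixed set of at least $g$ \emph{good} indices $i$ for which $\X_i$ is uniform and independent of $(\X_1,\dots,\X_{i-1})$. The other blocks are \emph{bad} and are unrestricted.
\end{definition}

In particular, a bad block may be any function of the earlier blocks, as in \cite{CGRS26}.

\subsection{Previous Work}

\paragraph{Impossibility and existence} These sources were introduced in \cite{AORSV20}, where it was shown that extraction is impossible even when $99\%$ of the blocks are good. Chattopadhyay, Gurumukhani and Ringach \cite{CGR24} proved that one cannot condense beyond entropy rate $1/2$ when $g=\ell/2$. They also proved, non-explicitly, that condensers exist when $g>\ell/2$ and $n\ge2^{\omega(\ell)}$.

\paragraph{Explicit condensers} The main theorem of Chattopadhyay, Gurumukhani, Ringach and Servedio \cite[Theorems 2 and 5.1]{CGRS26} is an explicit condenser for $g=(1/2+\gamma)\ell$, where $\gamma>0$ is any constant.\footnote{Theorem numbers refer to the full version on arXiv.} It requires $n\ge(\log(\ell)/\eps)^C$, has entropy gap $(\log(\ell)/\eps)^C\log n$, and outputs $\gamma\ell n/3-C\ell\log(\ell)\log(1/\eps)$ bits. We know of no other proof of this result.

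Their condenser XORs $t$ seeded extractors whose seed lengths decrease geometrically. This costs a factor $2^{O(t)}$, so $t$ must be brought down to $O(\log\log\ell+\log(1/\eps))$. They achieve this by sampling a committee of blocks and then a subcommittee. Each sampler combines a procedure of Russell and Zuckerman \cite{RZ01}, hitting sets for combinatorial rectangles \cite{LLSZ97}, and linear-degree extractors \cite{Zuc07}. Further arguments control the correlations that the two rounds of sampling create.

\subsection{This Work: A Simpler Condenser}

\begin{thm}[Informal version of Theorem~\ref{thm:main}]\label{thm:intro}
Let $L=\log(\ell/\eps)/\gamma$. For $n\ge\poly(L)$, there is an explicit condenser for $((1/2+\gamma)\ell,\ell,n)$-oNOSF sources with $\gamma\ell n/3$ output bits, entropy gap $\poly(L)\cdot\log n$ and error $\eps$.
\end{thm}

This implies the theorem of \cite{CGRS26} (Corollary~\ref{cor:cgrs}) and improves its dependence on $\eps$ exponentially. The same construction also covers their separate result for very small error (Remark~\ref{rmk:baseline}).

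The simplification comes from replacing the XOR by a procedure whose cost is polynomial in $t$. A committee of logarithmic size then suffices, and one round of Feige's lightest-bin protocol \cite{Fei99} supplies it. There is no subcommittee, no hitting set and no sampler, and we never condition on the outcome of the election. The only pseudorandom object we use is the extractor of \cite{GUV09}, which \cite{CGRS26} also needs.

\paragraph{Sources of the ideas} We keep the outer plan of \cite{CGRS26}: the first half of the source provides entropy, and a committee in the second half provides short seeds. That paper uses the lightest-bin protocol too, for its extractors. Our basic step is a Feistel-style version of the repeated extraction of Wigderson and Zuckerman \cite{WZ99}. Seeded permutations that move entropy into a prefix appear in \cite{CRVW02,FHS13}. Following the entropy of a state through good and bad steps is in the spirit of the adversarial random walks of \cite{DMOZ23}. The principle that an adversary who controls few bits does little harm is used in \cite{BCDT19,CGR24,GLZ24,CGRS26}. What we add is the shrinking procedure built from these ideas, and its analysis.

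\paragraph{Organization} Section~\ref{sec:overview} describes the idea and Section~\ref{sec:prelim} collects standard facts. The whole proof is in Section~\ref{sec:main}, and Section~\ref{sec:open} lists open problems. Appendix~\ref{app:gamma}, which the proof does not use, shows that the gap has to depend on $\gamma$.

\section{Proof Overview}\label{sec:overview}

Let $\alpha$ and $\beta$ be the fractions of good blocks in the two halves of the source, so that $\alpha+\beta\ge1+2\gamma$. The first half is our initial \emph{state}. It has $N$ bits and entropy gap at most $(1-\alpha)N\le(\beta-2\gamma)N$. The second half elects a committee of $t$ of its own blocks, about $\beta t$ of which are good.

\paragraph{Shrinking the state} The members act in order. Each uses a short seed to permute the state and then deletes the last $(1-\gamma)N/t$ bits. To permute the state, we cut it into words $s_1,\dots,s_p$ and replace $s_i$ by
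\[
s_i\oplus\Ext(s_{i+1}\circ\dots\circ s_p,\;y_i),
\]
where $y_1,y_2,\dots$ are the pieces of the seed. This map is triangular, so it is a permutation for \emph{every} seed. Hence a bad member raises the gap by at most the length of its seed. A uniform seed moves nearly all of the entropy to the front of the state, however much entropy there is. Hence a good member lowers the gap by nearly the number of bits it deletes, or else to zero.

Together the good members can remove about $\beta(1-\gamma)N\ge(\beta-\gamma)N$ bits of gap, which is more than we started with. We are left with $\gamma N$ bits whose gap is at most the total length of the seeds.

\paragraph{Why the cost is polynomial} In the XOR construction, $b$ adversarial seed bits multiply the error of an earlier extractor call by $2^b$. This is what forces the seed lengths to be geometric. In our procedure a bad step leaves the error unchanged, so all seeds can have the same length.

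\paragraph{Handling the election} The committee is correlated with the state and with the seeds. However, there are at most $(2\ell)^t$ possible committees. We analyze each fixed committee and take a union bound, which adds only $t\log(2\ell)$ to the gap.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and $\U_m$ is uniform on $\zo^m$. We write $\X\approx_\eta\Y$ if the statistical distance is at most $\eta$. The density of $T\subseteq\zo^m$ is $\mu(T)=|T|/2^m$. \emph{Explicit} means computable in polynomial time.

\subsection{Basic Probability Notions}

For $\Delta\ge0$, we say that $\Z$ over $\zo^m$ \emph{has gap $\Delta$ with error $\eta$} if
\[
\Pr[\Z\in T]\le2^\Delta\mu(T)+\eta\qquad\text{for all }T\subseteq\zo^m.
\]
This property passes to every prefix of $\Z$. It is a well-known reformulation of smooth min-entropy.

\begin{fact}\label{fact:gap}
$\Z$ has gap $\Delta$ with error $\eta$ if and only if $\minH^\eta(\Z)\ge m-\Delta$.
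\end{fact}
\begin{proof}
The ``if'' direction is immediate. For the converse, let $T$ be the set of points of probability above $2^{\Delta-m}$. Their total excess over $2^{\Delta-m}$ is at most $\eta$. Move this excess to the other points, which have room for it because $2^m\cdot2^{\Delta-m}\ge1$.
\end{proof}

\begin{fact}[Chain rule]\label{fact:chain}
If $\W$ takes at most $2^s$ values, then $\minH(\bS\mid\W=v)\ge\minH(\bS)-s-w$ except with probability $2^{-w}$ over $v\sim\W$.
\end{fact}
\begin{proof}
The inequality holds whenever $\Pr[\W=v]\ge2^{-s-w}$, and the other values have total probability at most $2^{-w}$.
\end{proof}

We also use the Chernoff bound: a binomial variable with mean at most $\tau$ falls more than $u$ below its mean with probability at most $e^{-u^2/(2\tau)}$.

\subsection{Seeded Extractors}

\begin{theorem}[{\cite[Theorem 1.5]{GUV09}}]\label{thm:guv}
There is a universal constant $C_0\ge1$ such that for all $0<\delta<1$ and all positive integers $N,w,d$ with $N\ge2w$ and $d\ge C_0\log(N/\delta)$, there is an explicit $\Ext:\zo^N\times\zo^d\to\zo^w$ with the following property. If $\minH(\bS)\ge2w$ and $\U_d$ is independent of $\bS$, then $\Ext(\bS,\U_d)\approx_\delta\U_w$.
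\end{theorem}

\section{Explicit Condensers for oNOSF Sources}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that the following holds. Let $0<\gamma\le1/2$, $0<\eps<1/2$ and $\ell\ge2$, and put $L=\log(\ell/\eps)/\gamma$. For all $n\ge L^C$ and $m\le\gamma\ell n/3$, there is an explicit $\Cond:(\zo^n)^\ell\to\zo^m$ such that every $((1/2+\gamma)\ell,\ell,n)$-oNOSF source $\X$ satisfies
\[
\minH^\eps(\Cond(\X))\ge m-L^C\log n.
\]
\end{theorem}

\begin{corollary}[{\cite[Theorem 5.1]{CGRS26}}]\label{cor:cgrs}
There is a universal constant $C'$ such that for every constant $\gamma>0$, once $\log(\ell)/\eps\ge1/\gamma$, Theorem~\ref{thm:main} holds with $(\log(\ell)/\eps)^{C'}$ in place of $L^C$. For the remaining bounded range of $\ell$ and $1/\eps$, it holds with the exponent $C'\log(2/\gamma)$.
\end{corollary}
\begin{proof}
Let $x=\log(\ell)/\eps\ge2$. Then $\log(\ell/\eps)\le\log(\ell)\,(1+\log(1/\eps))\le x$, so $L\le x/\gamma$. This is at most $x^2$ if $x\ge1/\gamma$, and is always at most $x^{\log(2/\gamma)}$. Take $C'=2C$.
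\end{proof}

The output length in \cite{CGRS26} is below $\gamma\ell n/3$, so it is covered. That paper treats $\gamma$ as a constant and suppresses the dependence on it. Appendix~\ref{app:gamma} shows that no single exponent can serve all $\gamma$ and all $\ell$ at once, so the proviso in Corollary~\ref{cor:cgrs} is unavoidable.

The proof of Theorem~\ref{thm:main} uses two tools. The first shrinks a state of $r$ words, each of $w$ bits, using $t$ seeds that each delete $a$ words.

\begin{lemma}\label{lem:shrink}
Let $0<\delta<1$ and let $t,a,r,w,d$ be positive integers with $a\ge4$, $r>ta$, $w\ge\log(1/\delta)$ and $d\ge C_0\log(rw/\delta)$. There is an explicit function
\[
\Shrink:\zo^{rw}\times(\zo^{rd})^t\to\zo^{(r-ta)w}
\]
with the following property. Let $\bS,\Y^{(1)},\dots,\Y^{(t)}$ be jointly distributed, and call $\Y^{(j)}$ \emph{good} if it is uniform and independent of $(\bS,\Y^{(1)},\dots,\Y^{(j-1)})$. If $q$ of the seeds are good and $\minH(\bS)\ge rw-q(a-4)w$, then $\Shrink(\bS,\Y^{(1)},\dots,\Y^{(t)})$ has gap $trd$ with error $2tr\delta$.
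\end{lemma}

The second is one round of the lightest-bin protocol \cite{Fei99}.

\begin{lemma}\label{lem:elect}
For $\gamma,\eps,\ell$ as in Theorem~\ref{thm:main}, there is a positive integer $t\le\min\{\ell,\,16\gamma^{-2}\log(2\ell/\eps)\}$ such that the following holds. For every $n\ge\log\ell$, there is an explicit map $\Elect$ from $(\zo^n)^\ell$ to subsets of $[\ell]$ of size at most $t$ such that, if $\V$ is an oNOSF source with $\beta\ell$ good blocks, then $\Elect(\V)$ contains at least $(\beta-\gamma/2)t$ good indices with probability at least $1-\eps/2$.
\end{lemma}

We prove these in Sections~\ref{sec:shrink} and~\ref{sec:elect}, after deducing the theorem.

\subsection{Condensing from a Majority of Good Blocks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Parameters.} Take $t$ from Lemma~\ref{lem:elect} and set
\[
r=\left\lceil\frac{10t}{\gamma}\right\rceil,\qquad
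a=\left\lfloor\frac{(1-\gamma)r}{t}\right\rfloor,\qquad
\delta=\frac{\eps}{4tr(2\ell)^t},\qquad
d=\left\lceil C_0\log\frac{\ell n}{\delta}\right\rceil.
\]
Then $a\ge10$ and $(1-\gamma)r-t\le ta\le(1-\gamma)r$. With absolute implied constants, $t\log(2\ell)=O(L^2)$, $r=O(L^3)$ and $d=O(L^2\log n)$. Since $L\ge4$ and $n\ge L^C$, a large enough universal $C$ gives
\begin{equation}\label{eq:params}
n\ge6rd\qquad\text{and}\qquad trd+t\log(2\ell)\le L^C\log n.
\end{equation}

\emph{Construction.} Let $n'$ be the largest multiple of $r$ that is at most $n/2$, and let $w=\ell n'/r$. By \eqref{eq:params}, $n'\ge n/3\ge rd$. Hence $w\ge d\ge\log(1/\delta)$ and $n'\ge\log\ell$. As $rw\le\ell n$, the parameter conditions of both lemmas hold.

Replace each block of $\X$ by two disjoint $n'$-bit pieces of it. This gives an oNOSF source with $2\ell$ blocks, at least $(1+2\gamma)\ell$ of which are good. Let $\bS\in\zo^{rw}$ be the concatenation of its first $\ell$ blocks, and let $\V=(\V_1,\dots,\V_\ell)$ be the remaining blocks.

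For a set $J\subseteq[\ell]$ with $|J|\le t$, let $\Z_J$ be the result of applying $\Shrink$ to $\bS$ with the following seeds: the first $rd$ bits of $\V_j$ for each $j\in J$ in increasing order, followed by $t-|J|$ all-zero strings. Define
\[
\Cond(\X)=\Z_{\Elect(\V)}.
\]
This has $(r-ta)w\ge\gamma rw=\gamma\ell n'\ge\gamma\ell n/3$ bits. It suffices to bound the gap of the whole string, since we may then truncate it to $m$ bits.

\emph{Analysis.} Suppose $\V$ has $\beta\ell$ good blocks. Then $\bS$ has at most $(\beta-2\gamma)\ell$ bad blocks. So $\beta\ge2\gamma$ and
\[
\minH(\bS)\ge rw-(\beta-2\gamma)rw.
\]
Call $J$ \emph{fair} if $|J|\le t$ and $J$ contains at least $(\beta-\gamma/2)t$ good indices. Fix a fair $J$, with $q$ good indices. Each of them gives a good seed in the sense of Lemma~\ref{lem:shrink}. Using $0\le\beta-\gamma/2\le1$ and $5t\le\gamma r/2$, we get
\[
q(a-4)\ \ge\ \Big(\beta-\frac\gamma2\Big)(r-\gamma r-5t)\ \ge\ \Big(\beta-\frac\gamma2\Big)r-\gamma r-5t\ \ge\ (\beta-2\gamma)r.
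\]
So Lemma~\ref{lem:shrink} applies, and $\Z_J$ has gap $trd$ with error $2tr\delta$.

There are at most $(2\ell)^t$ fair sets, and $\Elect(\V)$ is one of them except with probability $\eps/2$. Therefore, for every set $T$ of outputs,
\begin{align*}
\Pr[\Cond(\X)\in T]&\le\frac\eps2+\sum_{J\text{ fair}}\Pr[\Z_J\in T]\\
&\le\frac\eps2+(2\ell)^t\big(2^{trd}\mu(T)+2tr\delta\big)=2^{trd+t\log(2\ell)}\mu(T)+\eps.
\end{align*}
The theorem now follows from \eqref{eq:params} and Fact~\ref{fact:gap}.
\end{proof}

\begin{remark}\label{rmk:baseline}
The proof gives gap $trd+t\log(2\ell)$ whenever $n\ge6rd$. We always have $t\le\ell$, and we may assume $\gamma\ge1/(2\ell)$ because the number of good blocks is an integer. So the same construction has gap $\poly(\ell)\log(n/\eps)$ whenever $n\ge\poly(\ell)\log(1/\eps)$. This recovers \cite[Theorem 5.6]{CGRS26}, with $\poly(\ell)$ in place of $2^{O(\ell)}$.
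\end{remark}

\subsection{Constructing \texorpdfstring{$\Shrink$}{Shrink}}\label{sec:shrink}

Fix parameters as in Lemma~\ref{lem:shrink}. Let $\Ext:\zo^{rw}\times\zo^d\to\zo^w$ be the extractor of Theorem~\ref{thm:guv}, and pad shorter inputs with zeros. Consider a state $s=(s_1,\dots,s_p)\in(\zo^w)^p$ with $a<p\le r$, and a seed $y=(y_1,\dots,y_r)\in(\zo^d)^r$. Define $\Step(s,y)=(z_1,\dots,z_{p-a})$ by
\begin{equation}\label{eq:step}
z_i=s_i\oplus\Ext(s_{i+1}\circ\dots\circ s_p,\;y_i).
\end{equation}
Given $y_i$ and $s_{i+1},\dots,s_p$, each of $s_i$ and $z_i$ determines the other. So for a fixed seed, \eqref{eq:step} can be solved for $s$ from right to left.

\begin{lemma}\label{lem:step}
Suppose $\bS$ over $(\zo^w)^p$ has gap $\Delta$ with error $\eta$, and let $\Z=\Step(\bS,\Y)$.
\begin{enumerate}
\item However $\Y$ is correlated with $\bS$, the output $\Z$ has gap $\Delta+rd$ with error $\eta$.
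\item If $\Y$ is uniform and independent of $\bS$, then $\Z$ has gap $\max\{0,\Delta-(a-4)w\}$ with error $\eta+2r\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a set of outputs.

(1) For a fixed $y$, every output has exactly $2^{aw}$ preimages: choose the last $a$ words freely and solve for the others. So the preimage of $T$ has density $\mu(T)$. The union $T'$ of these preimages over all $y$ has density at most $2^{rd}\mu(T)$. Hence
\[
\Pr[\Z\in T]\le\Pr[\bS\in T']\le2^{\Delta+rd}\mu(T)+\eta.
\]

(2) By Fact~\ref{fact:gap}, at the price of $\eta$ in the error we may assume $\minH(\bS)\ge pw-\Delta$. Let $k$ be the number of indices $i\in[p-a]$ with $(i+3)w\le pw-\Delta$. We show that the first $k$ words of $\Z$ are close to uniform.

Let $i\le k$, and fix the values of $\Y_1,\dots,\Y_{i-1}$. Then $\W=(\Z_1,\dots,\Z_{i-1},\bS_i)$ is a function of $\bS$ with at most $2^{iw}$ values. By Fact~\ref{fact:chain}, except with probability $2^{-w}\le\delta$ over $\W$, the conditional min-entropy of $\bS$ is at least $(i+3)w-iw-w=2w$. Given $\W$, the suffix $(\bS_{i+1},\dots,\bS_p)$ determines $\bS$, by solving from right to left. So this suffix has the same conditional min-entropy.

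For such a value of $\W$, the word $\bS_i$ is fixed and $\Y_i$ is still uniform and independent of $\bS$. Thus $\Z_i$ is $\delta$-close to uniform by Theorem~\ref{thm:guv}. Averaging over the fixings gives
\[
(\Z_1,\dots,\Z_i)\approx_{2\delta}(\Z_1,\dots,\Z_{i-1},\U_w),
\]
with $\U_w$ independent of the rest. By induction, $(\Z_1,\dots,\Z_k)\approx_{2k\delta}\U_{kw}$.

The elements of $T$ have at most $|T|$ distinct prefixes of $k$ words, so
\[
\Pr[\Z\in T]\le|T|\,2^{-kw}+2k\delta\le2^{(p-a-k)w}\mu(T)+2r\delta.
\]
If $k=p-a$, the exponent $(p-a-k)w$ is zero. Otherwise $(k+4)w>pw-\Delta$ by the choice of $k$, and the exponent is less than $\Delta-(a-4)w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Let $\bS^{(0)}=\bS$ and $\bS^{(j)}=\Step(\bS^{(j-1)},\Y^{(j)})$, and output $\bS^{(t)}$. A good seed $\Y^{(j)}$ is independent of $\bS^{(j-1)}$. Let $q_j$ be the number of good seeds among the first $j$. By Lemma~\ref{lem:step} and induction on $j$, the state $\bS^{(j)}$ has gap
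\[
(q-q_j)(a-4)w+jrd
\]
with error $2jr\delta$. The case $j=0$ is the hypothesis on $\bS$, and the case $j=t$ is the claim.
\end{proof}

\subsection{Constructing \texorpdfstring{$\Elect$}{Elect}}\label{sec:elect}

\begin{proof}[Proof of Lemma~\ref{lem:elect}]
Let $\tau_0=8\gamma^{-2}\log(2\ell/\eps)$. Let $b\in\{1,2,4,\dots\}$ be the smallest power of two for which $\tau=\ell/b$ is less than $2\tau_0$, and put $t=\lfloor\tau\rfloor$. If $b=1$, output $[\ell]$, and there is nothing to prove.

Otherwise $\tau\ge\tau_0$, and in particular $b\le\ell$. Place each index $j$ in one of $b$ bins according to the first $\log b$ bits of $\V_j$. Output the first bin of minimum size, which has at most $t$ members.

The number of good indices in a given bin is binomial with mean $\beta\tau\le\tau$. By the Chernoff bound, it is below $(\beta-\gamma/2)\tau$ with probability at most $e^{-\gamma^2\tau/8}\le\eps/(2\ell)$. So with probability at least $1-\eps/2$, every bin contains at least $(\beta-\gamma/2)t$ good indices.
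\end{proof}

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item Condensers are known to exist when $n$ is a large constant \cite{CGRS26}. Our blocks must be long enough to hold extractor seeds, so we do not make that result explicit. Can a version of $\Step$ work with seeds of constant length?
\item Our gap is polynomial in $1/\gamma$, while Appendix~\ref{app:gamma} gives a linear lower bound when $\gamma=1/\ell$. What is the right dependence?
\end{itemize}

\begin{thebibliography}{AORSV20}

\bibitem[AORSV20]{AORSV20} D.~Aggarwal, M.~Obremski, J.~Ribeiro, L.~Siniscalchi, and I.~Visconti. How to extract useful randomness from unreliable sources. In \emph{EUROCRYPT}, 2020.

\bibitem[BCDT19]{BCDT19} A.~Ben-Aroya, G.~Cohen, D.~Doron, and A.~Ta-Shma. Two-source condensers with low error and small entropy gap via entropy-resilient functions. In \emph{APPROX/RANDOM}, 2019.

\bibitem[CGR24]{CGR24} E.~Chattopadhyay, M.~Gurumukhani, and N.~Ringach. On the existence of seedless condensers: Exploring the terrain. In \emph{FOCS}, 2024. arXiv:2312.15087.

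\bibitem[CGRS26]{CGRS26} E.~Chattopadhyay, M.~Gurumukhani, N.~Ringach, and R.~A. Servedio. Condensing and extracting against online adversaries. In \emph{CCC}, pages 5:1--5:22, 2026. Full version: arXiv:2411.04115.

\bibitem[CRVW02]{CRVW02} M.~Capalbo, O.~Reingold, S.~Vadhan, and A.~Wigderson. Randomness conductors and constant-degree lossless expanders. In \emph{STOC}, 2002.

\bibitem[DMOZ23]{DMOZ23} D.~Doron, D.~Moshkovitz, J.~Oh, and D.~Zuckerman. Almost Chor--Goldreich sources and adversarial random walks. In \emph{STOC}, 2023.

\bibitem[Fei99]{Fei99} U.~Feige. Noncryptographic selection protocols. In \emph{FOCS}, 1999.

\bibitem[FHS13]{FHS13} O.~Fawzi, P.~Hayden, and P.~Sen. From low-distortion norm embeddings to explicit uncertainty relations and efficient information locking. \emph{J. ACM}, 60(6), 2013. arXiv:1010.3007.

\bibitem[GGL98]{GGL98} O.~Goldreich, S.~Goldwasser, and N.~Linial. Fault-tolerant computation in the full information model. \emph{SIAM J. Comput.}, 27(2), 1998.

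\bibitem[GLZ24]{GLZ24} J.~Goodman, X.~Li, and D.~Zuckerman. Improved condensers for Chor--Goldreich sources. In \emph{FOCS}, 2024. arXiv:2410.08142.

\bibitem[GUV09]{GUV09} V.~Guruswami, C.~Umans, and S.~Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM}, 56(4), 2009.

\bibitem[LLSZ97]{LLSZ97} N.~Linial, M.~Luby, M.~Saks, and D.~Zuckerman. Efficient construction of a small hitting set for combinatorial rectangles in high dimension. \emph{Combinatorica}, 17(2), 1997.

\bibitem[RZ01]{RZ01} A.~Russell and D.~Zuckerman. Perfect information leader election in $\log^*n+O(1)$ rounds. \emph{J. Comput. Syst. Sci.}, 63(4), 2001.

\bibitem[WZ99]{WZ99} A.~Wigderson and D.~Zuckerman. Expanders that beat the eigenvalue bound: Explicit construction and applications. \emph{Combinatorica}, 19(1), 1999.

\bibitem[Zuc07]{Zuc07} D.~Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory of Computing}, 3, 2007.

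\end{thebibliography}

\appendix
\section{The Gap Must Depend on \texorpdfstring{$\gamma$}{gamma}}\label{app:gamma}

This appendix explains the proviso in Corollary~\ref{cor:cgrs}. The product inequality in the proof is in the style of the collective sampling lower bound of \cite{GGL98}.

\begin{proposition}\label{prop:lower}
Let $\ell\ge6$ with $\ell\equiv2\pmod4$. Suppose $\Cond:(\zo^n)^\ell\to\zo^m$ has gap $\Delta$ with error $1/4$ on every $(\ell/2+1,\ell,n)$-oNOSF source, and $m\ge2\Delta+20$. Then $\Delta\ge\ell/4-8$.
\end{proposition}

Take $\gamma=1/\ell$, $\eps=1/4$ and $n=\ell^2$. For any fixed $C$ and large $\ell$, the proposition rules out gap $(\log(\ell)/\eps)^C\log n$ at output length $\gamma\ell n/3-C\ell\log(\ell)\log(1/\eps)$. So in the theorem of \cite{CGRS26}, either the exponent or the point from which the bound applies must depend on $\gamma$. Corollary~\ref{cor:cgrs} provides both versions.

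\begin{proof}
Let $x$ denote the first $\ell/2-1$ blocks, and group the other blocks into $K=(\ell+2)/4$ consecutive pairs. Let $P_x$ be the output distribution when $x$ is fixed and all pairs are uniform. This input is a valid source, so $Q_x(z)=\min\{P_x(z),2^{\Delta-m}\}$ has total mass at least $3/4$.

Put $\rho=2^{-\Delta-7}$, and let $T$ contain each output independently with probability $\rho$. Then $Q_x(T)$ has mean at least $3\rho/4$ and variance at most $\rho2^{\Delta-m}$. By Chebyshev's inequality, $P_x(T)<\rho/2$ with probability at most $16\cdot2^{\Delta-m}/\rho\le2^{-9}$. By two applications of Markov's inequality, we can fix $T$ so that $\mu(T)\le2\rho$ and $P_x(T)\ge\rho/2$ for at least $99\%$ of all $x$.

Let $u$ consist of $x$ and some initial pairs. Let $p(u)$ be the probability that the output lies in $T$ when the remaining pairs are uniform. Let $v_i(u)$ be this probability when pair $i$, if it remains, is uniform and all other remaining pairs are chosen online to maximize it. We claim that $\prod_{i=1}^Kv_i(u)\ge p(u)$. If $u$ is a complete input, the two sides are equal. If pair $j$ comes next, then $v_j(u)=\E_cv_j(uc)$ for a uniform pair $c$, and $v_i(u)=\max_cv_i(uc)$ for $i\ne j$. By backward induction,
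\[
\prod_iv_i(u)\ge\E_c\prod_iv_i(uc)\ge\E_cp(uc)=p(u).
\]

By the AM--GM inequality, $\frac1K\sum_iv_i(x)\ge P_x(T)^{1/K}$. So some $i$ has $\E_xv_i(x)\ge0.99\,(\rho/2)^{1/K}$. Consider the source in which $x$ and pair $i$ are uniform and the other pairs follow the maximizing strategy. It has $\ell/2+1$ good blocks, so
\[
0.99\cdot2^{-(\Delta+8)/K}\le2^\Delta\cdot2\rho+\frac14<0.27.
\]
Hence $\Delta+8>K>\ell/4$.
\end{proof}

\end{document}
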